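\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\imag}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ran}{ran}

\title{On necessary and sufficient conditions\\ for a linear process to be mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a non-Gaussian linear process is absolutely regular or strongly mixing. For Gaussian sequences the answer has been known for over fifty years, while for other noise only sufficient conditions were available. Suppose the noise has finite Fisher information and four moments. Then the process is absolutely regular if and only if its spectral density satisfies the Gaussian criterion and the all-pass filter that maps the noise to the Wold innovations lies in the Sobolev space $H^{1/2}$. For a spectral density bounded away from zero and infinity, this says that the moving average coefficients satisfy $\sum_k|k|b_k^2<\infty$. Under further conditions on the noise, strong mixing is characterized in the same way, with vanishing mean oscillation in place of $H^{1/2}$. For minimum phase processes we also find the exact order of the mixing coefficients. Counterexamples show that the Fisher information condition cannot be weakened, and that for strong mixing it is not enough, even when all moments are finite.
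\end{abstract}

\section{Introduction}

Much of the asymptotic theory for dependent data is stated under strong mixing or absolute regularity; see Doukhan (1994) and Bradley (2005) for surveys. To apply that theory to a given model, one has to know whether the model is mixing and at which rate. The most basic model in time series analysis is the \emph{linear process} $\X=(X_t:t\in\Z)$,
\begin{equation}\label{lin}
X_t=\sum_{j=-\infty}^{\infty}b_je_{t-j},\qquad 0<\sum_jb_j^2<\infty,
\end{equation}
with real coefficients and i.i.d.\ noise $(e_t)$ of mean zero and variance one. It is called \emph{causal} if $b_j=0$ for $j<0$.

For Gaussian noise the question is settled. Kolmogorov and Rozanov (1960) showed that the strong mixing coefficients are comparable to the linear correlation between past and future. Helson and Sarason (1967) and Sarason (1972) described the spectral densities for which this correlation tends to zero. Ibragimov and Solev (1969) did the same for absolute regularity; see Bickel and Lindner (2012) for nonstationary Gaussian sequences.

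Much less is known for other noise. Some smoothness is needed, since an AR(1) process with Bernoulli noise need not be mixing; cf.\ Andrews (1984). Following Chanda (1974), sufficient conditions for causal invertible processes were given by Gorodetskii (1977), Withers (1981) and Pham and Tran (1985). Extensions can be found in Doukhan (1994) and Davidson (1994). These results add up the influence of the past on each future observation separately. For coefficients of order $k^{-\gamma}$ they require $\gamma>3/2$ at the least, however many moments the noise has, whereas $\gamma>1$ is enough in the Gaussian case. To our knowledge, no necessary and sufficient condition and no exact polynomial rate has been available for any non-Gaussian law.

The purpose of this paper is to supply both. Our criteria can be interpreted in terms of an idea that Kreiss, Paparoditis and Politis (2011) introduced to study the autoregressive sieve bootstrap. They write a process in terms of its Wold innovations, which are uncorrelated but in general dependent, and compare it with a \emph{companion process} in which these innovations are made independent. They also observe that the Wold innovations of a linear process are an all-pass transform of the noise, and that this transform matters as soon as the noise is not Gaussian.

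We show that mixing splits along the same line. For sufficiently regular noise, the companion process mixes exactly as fast as the Gaussian process with the same spectral density. The process $\X$ is mixing if and only if both its companion process and its Wold innovation sequence are. The second requirement is a smoothness condition on the all-pass filter, and it has no Gaussian counterpart. Sufficiency rests on inequalities that do not depend on the dimension. Necessity rests on the fact that, for non-Gaussian noise, a nonlinear function of the observed past can single out one noise variable.

Section~\ref{sec2} sets up the Wold-type representations and the associated projections. Section~\ref{sec3} states the results, illustrates them by examples and examines the assumptions on the noise. Section~\ref{sec4} concludes. All proofs are in the Appendix.

\section{Mixing coefficients and Wold-type representations}\label{sec2}

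For random elements $Y$ and $Z$ let
\[
\alpha(Y,Z)=\sup_{A,A'}|\PP(Y\in A,Z\in A')-\PP(Y\in A)\PP(Z\in A')|.
\]
Let $\beta(Y,Z)\in[0,1]$ be the total variation distance between the law of $(Y,Z)$ and the product of its marginals. Let $\rho(Y,Z)$ be the maximal correlation between square integrable functions of $Y$ and of $Z$. We have $2\alpha\le\beta$ and $4\alpha\le\rho$. For $Y=(X_t:t\le0)$ and $Z=(X_t:t\ge n)$ we write $\alpha(n)$, $\beta(n)$ and $\rho(n)$. The process is \emph{strongly mixing}, \emph{absolutely regular} or \emph{$\rho$-mixing} if the respective sequence tends to zero.

We identify $x\in\ell^2(\Z)$ with the random variable $e(x)=\sum_jx_je_j$, and denote the unit vectors by $\delta_j$. Three families of orthogonal projections will be used:
\[
P_m\text{ onto }\overline{\rm span}\{X_t:t\le m\},\qquad
Q_m\text{ onto }\overline{\rm span}\{X_t:t\ge m\},\qquad
\Pi_m\text{ onto }\overline{\rm span}\{e_t:t\le m\}.
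\]
Put $\Pi=\Pi_0$ and $\Pi_m^\perp=I-\Pi_m$. The linear dependence between past and future is measured by the operator norm and the Hilbert--Schmidt norm
\begin{equation}
r(n)=\|P_0Q_n\|,\qquad s(n)=\|P_0Q_n\|_{\HS}.
\end{equation}
Both depend only on the spectral density $f=|B|^2/(2\pi)$, where $B(z)=\sum_jb_jz^j$ for $|z|=1$.

Let $H^{1/2}$ be the space of functions on the unit circle whose Fourier coefficients $c_k$ satisfy $\sum_k|k||c_k|^2<\infty$. Let $\VMO$ be the space of integrable functions whose mean oscillation over an arc tends to zero uniformly with the length of the arc. It contains $H^{1/2}$ and all continuous functions. The Gaussian criteria are the following.

\medskip\noindent
$(\mathrm G_\alpha)$\quad $f=|q|^2e^{\varphi}$, where $q$ is a polynomial whose zeros lie on the unit circle and $\varphi\in\VMO$ is real.

\smallskip\noindent
$(\mathrm G_\beta)$\quad The same holds with $\varphi\in H^{1/2}$.

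\medskip\noindent
By the Helson--Sarason theorem, $r(n)\to0$ if and only if $(\mathrm G_\alpha)$ holds. By the Ibragimov--Solev theorem, $s(n)\to0$ if and only if $(\mathrm G_\beta)$ holds. See Ibragimov and Rozanov (1978), Chapters IV and V, or Peller (2003), Chapter 8.

If $\log f$ is not integrable, then $\X$ is linearly deterministic and $r(n)=1$ for all $n$. Otherwise, let $h(z)=\sum_{j\ge0}h_jz^j$ be the outer function with $|h|=|B|$ and $h_0>0$. The functions
\[
U=B/h=\sum_ku_kz^k,\qquad \check U=B/\bar h=\sum_k\check u_kz^k
\]
have modulus one and real coefficients. They define the forward and backward Wold innovations
\begin{equation}\label{innov}
\ve_t=\sum_ku_ke_{t-k},\qquad \check\ve_t=\sum_k\check u_ke_{t-k}.
\end{equation}
Each of these sequences is an orthonormal basis of $\ell^2(\Z)$. By Beurling's theorem, $(\ve_t:t\le m)$ spans $\ran P_m$ and $(\check\ve_t:t\ge m)$ spans $\ran Q_m$. The Wold representation is $X_t=\sum_{j\ge0}h_j\ve_{t-j}$, and the companion process of Kreiss, Paparoditis and Politis (2011), written in moving average form, is
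\begin{equation}
\widetilde X_t=\sum_{j\ge0}h_j\widetilde\ve_{t-j},\qquad
(\widetilde\ve_t)\text{ i.i.d.\ with the law of }\ve_0.
\end{equation}
We call $\X$ \emph{minimum phase} if $B=\pm h$, so that $P_0=\Pi$. The companion process is always minimum phase with respect to its own noise.

The next lemma tells us when the past and the future of $\X$ are close to the past and the future of the noise.

\begin{lemma}\label{oper}
Let $\log f$ be integrable, and let $\mathcal K$ be either the class of compact operators or the class of Hilbert--Schmidt operators.

{\rm(i)} If $P_0Q_1\in\mathcal K$, then $I-P_0-Q_n\in\mathcal K$ for all $n\ge1$.

{\rm(ii)} The operators $\Pi^\perp P_0$ and $\Pi Q_1$ both belong to $\mathcal K$ if and only if $(\mathrm G_\alpha)$ holds and $U\in\VMO$ (compact case), or $(\mathrm G_\beta)$ holds and $U\in H^{1/2}$ (Hilbert--Schmidt case).
\end{lemma}

\begin{remark}\label{inner}
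The proof shows that $U\in\VMO$ if and only if $P_0-\Pi$ is compact, and that $\|P_0-\Pi\|_{\HS}^2=\sum_k|k|u_k^2$. If $\X$ is causal, then $U$ is the inner factor of $B$, and $\Pi-P_0$ is the projection onto $H^2\ominus UH^2$, where $H^2$ is the Hardy space. Either condition on $U$ then means that this space has finite dimension, that is, that $U$ is a finite Blaschke product.
\end{remark}

\section{Mixing of linear processes}\label{sec3}

\subsection{Minimum phase processes}

The upper bounds use the following assumptions on the noise.

\medskip\noindent
(A1)\quad $e_0$ has an absolutely continuous density $p$ with Fisher information $J=\int(p')^2/p<\infty$.

\smallskip\noindent
(A2)\quad There is $C_P<\infty$ such that $\Var g(e_0)\le C_PEg'(e_0)^2$ for all bounded $C^1$ functions $g$.

\smallskip\noindent
(A3)\quad $e_0$ has density $e^{-V}$, where $V$ is smooth, $V''$ is bounded and $\liminf_{|x|\to\infty}V''(x)>0$.

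\medskip
Assumption (A1) covers the Laplace, logistic and Student laws, and every law with a Gaussian convolution factor. The Poincar\'e inequality (A2) holds for all log-concave laws and implies that all moments are finite. Assumption (A3) implies the other two and covers finite location mixtures of normal laws. It is needed only for strong mixing of noncausal processes. Since $\Var e_0=1$, we have $J\ge1$ and $C_P\ge1$.

\begin{lemma}\label{upper}
Let $n\ge1$ and $m\in\Z$.

{\rm(i)} Under {\rm(A1)}, $\beta(n)\le3\sqrt J\,(\|\Pi_m^\perp P_0\|_{\HS}+\|\Pi_mQ_n\|_{\HS})$.

{\rm(ii)} If $\X$ is causal, then under {\rm(A1)} and {\rm(A2)}, $\rho(n)\le\sqrt{C_PJ}\,\|\Pi Q_n\|$.

{\rm(iii)} Under {\rm(A3)}, $\rho(n)\le C(\|\Pi_m^\perp P_0\|+\|\Pi_mQ_n\|)$, where $C$ depends only on $V$.
\end{lemma}

For minimum phase processes these bounds have the correct order.

\begin{theorem}\label{minphase}
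Let $\X$ be minimum phase. There is $c>0$, depending only on the law of $e_0$, such that for all $n\ge1$
\begin{equation}\label{lower}
\alpha(n)\ge c\,r(n),\qquad \beta(n)\ge c\min\{1,s(n)\}.
\end{equation}
Under {\rm(A1)} we have $\beta(n)\le3\sqrt J\,s(n)$. Under {\rm(A1)} and {\rm(A2)} we have
\[
4\alpha(n)\le\rho(n)\le\sqrt{C_PJ}\,r(n).
\]
\end{theorem}

The theorem requires no summability of the coefficients beyond (\ref{lin}), and the spectral density may vanish or be unbounded. For Gaussian noise $C_P=J=1$, and we recover the identity $\rho(n)=r(n)$ of Kolmogorov and Rozanov (1960).

\subsection{General linear processes}

The next two theorems are the main results of the paper.

\begin{theorem}\label{beta}
Let $e_0$ be non-Gaussian with $Ee_0^4<\infty$, and assume {\rm(A1)}. Then $\X$ is absolutely regular if and only if
\begin{equation}\label{critb}
(\mathrm G_\beta)\text{ holds}\qquad\text{and}\qquad\sum_{k\in\Z}|k|u_k^2<\infty.
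\end{equation}
In that case $\beta(2m)^2\le18J\sum_{k\ge m}k(u_{-k}^2+\check u_k^2)<\infty$ for all $m\ge1$.
\end{theorem}

\begin{theorem}\label{alpha}
Let $e_0$ be non-Gaussian. Assume either that {\rm(A3)} holds, or that $\X$ is causal and {\rm(A1)} and {\rm(A2)} hold. Then $\X$ is strongly mixing if and only if
\begin{equation}\label{crita}
(\mathrm G_\alpha)\text{ holds}\qquad\text{and}\qquad U\in\VMO.
\end{equation}
In that case $\X$ is also $\rho$-mixing.
\end{theorem}

\begin{remark}\label{scope}
The proofs that (\ref{critb}) and (\ref{crita}) are necessary use none of (A1)--(A3). They apply to every non-Gaussian law with four moments. The proof that (\ref{critb}) is sufficient uses only (A1) and a finite variance.
\end{remark}

Each half of the two criteria has a probabilistic meaning.

\begin{corollary}\label{comp}
Let $\log f$ be integrable. Under the assumptions of Theorem~\ref{beta}, $\X$ is absolutely regular if and only if both the companion process $(\widetilde X_t)$ and the Wold innovation sequence $(\ve_t)$ are. Under the assumptions of Theorem~\ref{alpha}, the same holds for strong mixing.
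\end{corollary}

In the most common situation no factorization has to be computed.

\begin{corollary}\label{bounded}
Let $f$ be bounded and bounded away from zero.

{\rm(i)} Under the assumptions of Theorem~\ref{beta}, $\X$ is absolutely regular if and only if $\sum_{k\in\Z}|k|b_k^2<\infty$.

{\rm(ii)} Under the assumptions of Theorem~\ref{alpha}, $\X$ is strongly mixing if and only if $B\in\VMO$.

{\rm(iii)} Let $\X$ be minimum phase. Under {\rm(A1)},
\[
\beta(n)\asymp\min\Bigl\{1,\Bigl(\sum_{k\ge n}(k-n+1)b_k^2\Bigr)^{1/2}\Bigr\}.
\]
Under {\rm(A1)} and {\rm(A2)}, $\alpha(n)\asymp\rho(n)\asymp\|(b_{n+i+j})_{i,j\ge0}\|$. The lower bounds hold without {\rm(A1)} and {\rm(A2)}. The constants depend only on the law of $e_0$ and on the bounds for $f$.
\end{corollary}

\begin{example}[Polynomial decay]
Let $\X$ be causal with $|b_k|\asymp k^{-\gamma}$ for some $\gamma>1$, and let $B(z)\ne0$ for $|z|\le1$. Under (A1),
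\[
\beta(n)\asymp n^{1-\gamma}.
\]
If the $b_k$ are eventually positive, then also $\alpha(n)\asymp n^{1-\gamma}$, as one sees by testing the Hankel matrix on a constant vector of length $n$. The range $1<\gamma\le3/2$ is beyond the results quoted in the Introduction, and the rate does not depend on how many moments the noise has.
\end{example}

\begin{example}[Autoregressions of infinite order]
Consider
\begin{equation}\label{ar}
X_t=\sum_{j\ge1}a_jX_{t-j}+e_t,\qquad \sum_j|a_j|<\infty,\qquad
1-\sum_ja_jz^j\ne0\quad\text{for }|z|\le1.
\end{equation}
Here $B$ is continuous and outer. Under (A1) and (A2), every such process is therefore $\rho$-mixing, with $\rho(n)\le C\sum_{k\ge n}|b_k|$. It need not be absolutely regular, as $B(z)=1+\sum_{k\ge1}4^{-k}z^{16^k}$ shows.
\end{example}

\begin{example}[A process that its companion misrepresents]
For an integer $d\ge0$ let
\[
B(z)=(1-z)^d\exp\{-(1+z)/(1-z)\}.
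\]
This filter is causal. It is $l$ times continuously differentiable on the circle if $2l<d$, and then $b_k=O(k^{-l})$. Since $h(z)=(1-z)^d$, the companion process is $d$-dependent, and so is $\X$ for Gaussian noise. However, $U$ is a singular inner function. By Remarks~\ref{inner} and~\ref{scope}, $\X$ fails to be strongly mixing for \emph{every} non-Gaussian noise with four moments.
\end{example}

\subsection{The assumptions on the noise}

The earlier sufficient conditions allow densities with jumps, such as the uniform and the exponential. The following theorem shows that our criteria cannot be extended to them.

\begin{theorem}\label{sharp}
{\rm(i)} If {\rm(A1)} fails, then there is a process {\rm(\ref{ar})} with $\sum_j|a_j|=1/2$ and $\sum_jja_j^2<\infty$ that is not strongly mixing.

{\rm(ii)} If $\limsup_{x\to\infty}x^{-1/2}\log\PP(|e_0|>x)=0$, then there is a process {\rm(\ref{ar})} with $\sum_j|a_j|<1/2$ that is not strongly mixing.
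\end{theorem}

The process in (i) satisfies (\ref{critb}). Thus (\ref{critb}) implies absolute regularity for all filters \emph{if and only if} the noise has finite Fisher information. The process in (ii) satisfies (\ref{crita}). Hence (A2) cannot be dropped from Theorem~\ref{alpha}, nor replaced by the finiteness of all moments.

\section{Conclusions}\label{sec4}

Whether a linear process with regular non-Gaussian noise is mixing is decided by two objects. The first is its spectral density, which governs the companion process just as it governs a Gaussian process. The second is the all-pass filter that produces the Wold innovations, which second order methods cannot detect. Absolute regularity asks for $H^{1/2}$ smoothness of both, and strong mixing asks for vanishing mean oscillation.

For absolute regularity the smoothness assumption on the noise is the weakest possible. For strong mixing some restriction on the tails is unavoidable, but we have not identified the weakest one, and in the noncausal case we need the stronger assumption (A3). Noise of infinite variance and multivariate processes are not treated here.

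\appendix
\section*{Appendix: Auxiliary results and proofs}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lemma}{0}

The letters $C$ and $c$ denote positive constants that may change from line to line. We use two standard facts. First, $\alpha(n)$, $\beta(n)$ and $\rho(n)$ are the suprema of the corresponding coefficients over finite sets of past and future variables. Second, for random vectors of fixed dimension, $\alpha$, $\beta$ and $\rho$ are lower semicontinuous under convergence in law, since each is a supremum over bounded continuous test functions. By the \emph{joint law} and the \emph{product law} we mean the two laws compared in $\beta(n)$.

\begin{lemma}\label{ui}
The family $\{e(x)^2:\|x\|\le1\}$ is uniformly integrable. There is a function $\omega$ with $\omega(a)\to0$ as $a\to0$ such that
\begin{equation}\label{cov}
|\Cov(F,e(y))|\le\omega(\alpha(n))\,(\Var F)^{1/2}\|y\|
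\end{equation}
for all $y\in\ran Q_n$ and all square integrable functions $F$ of $(X_t:t\le0)$. In particular, strong mixing implies $r(n)\to0$, and hence that $\log f$ is integrable.
\end{lemma}

\begin{proof}
Split each $e_j$ into a bounded centered part and a centered part of small variance. This splits $e(x)$, uniformly in $x$, into a part bounded in $L^4$ and a part small in $L^2$, which proves the first claim. For $\|y\|=1$, truncate $e(y)$ at level $M$. By the usual covariance inequality for strong mixing, the left-hand side of (\ref{cov}) is at most
\[
(\Var F)^{1/2}\bigl\{CM\alpha(n)^{1/2}+\|e(y)1_{\{|e(y)|>M\}}\|_2\bigr\}.
\]
Take the supremum over $y$ and then the infimum over $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{oper}]
The operator $Q_1-Q_n$ has finite rank, and $Q_n\to0$ strongly. Hence $P_0Q_1$ is compact if and only if $r(n)\to0$, and Hilbert--Schmidt if and only if $s(n)\to0$.

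(i) It suffices to treat one $n$, which we choose with $r(n)<1$. Write $P=P_0$ and $Q=Q_n$. The space $\mathcal M=\ran P+\ran Q$ is then closed. Its codimension is less than $n$, because the $X_t$ span $\ell^2(\Z)$. The operator $T=P+Q$ vanishes on $\mathcal M^\perp$ and is invertible on $\mathcal M$. Since $T^2-T=PQ+QP$, we have $T-I=T^{-1}(PQ+QP)$ on $\mathcal M$, and (i) follows.

(ii) We have
\begin{equation}\label{diff}
P_0-\Pi=\Pi^\perp P_0-\Pi(I-P_0).
\end{equation}
The two terms have orthogonal ranges. By (\ref{innov}), their matrices are the Hankel matrices $(u_{-i-j-1})_{i,j\ge0}$ and $(u_{i+j+1})_{i,j\ge0}$. Thus $\|P_0-\Pi\|_{\HS}^2=\sum_k|k|u_k^2$. By the theorems of Hartman and Sarason, the two Hankel matrices of a bounded function $U$ are both compact if and only if $U\in\VMO$; see Peller (2003), Chapter 1. So we must show that
\[
\Pi^\perp P_0,\ \Pi Q_1\in\mathcal K\quad\Longleftrightarrow\quad P_0Q_1,\ P_0-\Pi\in\mathcal K.
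\]
The implication from right to left is clear. Conversely, the left-hand side gives $P_0Q_1=P_0\Pi^\perp Q_1+P_0\Pi Q_1\in\mathcal K$. By (i), $\Pi(I-P_0)$ differs from $\Pi Q_1$ by an element of $\mathcal K$. Now use (\ref{diff}).
\end{proof}

The next lemma contains the dimension-free inequalities. Part (i) uses the Hellinger estimate for translates that underlies the theorem of Shepp (1965). For Gaussian $\eta$, a bound of the form (ii) is given by Klartag and Ordentlich (2024), Theorem 1.1.

\begin{lemma}\label{finite}
Let $\xi$ and $\eta$ be independent finite vectors of independent copies of $e_0$. For matrices $K_1,K_2$ put $Y=\xi+K_1\eta$ and $Z=\eta+K_2Y$.

{\rm(i)} Under {\rm(A1)}, $\beta(Y,Z)\le\frac32\sqrt J(\|K_1\|_{\HS}+\|K_2\|_{\HS})$.

{\rm(ii)} Under {\rm(A1)} and {\rm(A2)}, if $K_1=0$, then $\rho(Y,Z)^2\le\kappa\|K_2\|^2/(1+\kappa\|K_2\|^2)$, where $\kappa=C_PJ$.

{\rm(iii)} Under {\rm(A3)}, $\rho(Y,Z)\le C(\|K_1\|+\|K_2\|)$, where $C$ depends only on $V$.
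\end{lemma}

\begin{proof}
(i) Since $\int((\sqrt p)')^2=J/4$, the Hellinger affinity of $p$ and its translate by $t$ is at least $1-Jt^2/8$. The affinity of the laws of $\xi+x$ and $\xi$ is therefore at least $1-J\|x\|^2/8$, and their total variation distance is at most $\sqrt J\|x\|/2$. Conditioning on $\eta$ shows that the laws of $(Y,\eta)$ and $(\xi,\eta)$ are within $\sqrt J\|K_1\|_{\HS}/2$. The same then holds for $(Y,Z)$ and $(\xi,\eta+K_2\xi)$, which are their images under one map. Conditioning on $\xi$ shows that the last law is within $\sqrt J\|K_2\|_{\HS}/2$ of that of $(\xi,\eta)$. Finally, a law within distance $d$ of some product law is within $3d$ of the product of its own marginals.

(ii) For bounded $G$ put $\Gamma(x)=EG(\eta+x)$. Then $\Gamma$ is $C^1$, with
\[
\partial_i\Gamma(x)=-E[G(\eta+x)(p'/p)(\eta_i)].
\]
The variables $J^{-1/2}(p'/p)(\eta_i)$ are centered and orthonormal, so Bessel's inequality gives $\|\nabla\Gamma(x)\|^2\le J\Var G(\eta+x)$. The Poincar\'e inequality holds for $\xi$ with the same constant $C_P$. Hence $v=\Var E[G(Z)|\xi]=\Var\Gamma(K_2\xi)$ satisfies
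\[
v\le\kappa\|K_2\|^2E\Var(G(Z)|\xi)=\kappa\|K_2\|^2(\Var G(Z)-v).
\]

(iii) We may assume that $\tau=\|K_1\|+\|K_2\|$ is small. Choose $c>0$ with $V''\ge2c$ outside a bounded interval. Let $V_2$ be a smooth even function such that $V_2''$ has compact support and integral zero, is at most $c$ everywhere, and is sufficiently negative on that interval. Then $V_2$ is bounded and $(V-V_2)''\ge c$.

The density of $(Y,Z)$ is $e^{-\Phi}$, where
\[
\Phi(y,z)=\sum_iV(\eta_i)+\sum_jV(\xi_j),\qquad \eta=z-K_2y,\quad \xi=y-K_1\eta.
\]
Let $D_\xi$ and $D_\eta$ be the diagonal matrices with entries $V''(\xi_j)$ and $V''(\eta_i)$. Then
\[
\Phi_{zz}=D_\eta+K_1^{\top}D_\xi K_1,\qquad
\Phi_{zy}=-D_\eta K_2-K_1^{\top}D_\xi(I+K_1K_2).
\]
As a function of $z_i$ alone, $\Phi-V_2(\eta_i)$ has second derivative at least $c-C\tau^2\ge c/2$. By the Bakry--\'Emery and Holley--Stroock criteria, the law of $Z_i$ given all other coordinates of $(Y,Z)$ has spectral gap at least some $\lambda>0$ that depends only on $V$. The same criteria give (A2).

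We now use a criterion of Helffer; see Ledoux (2001), Section 3. Suppose that all one-dimensional conditional laws of a smooth positive density have spectral gap at least $\lambda$, and that the off-diagonal part of the Hessian of its logarithm has norm at most $\lambda'$ everywhere. Then the density has spectral gap at least $\lambda-\lambda'$. For the law of $Z$ given $Y=y$ we can take $\lambda'=C\tau^2$, so its gap is at least $\lambda/2$.

For bounded $G$ put $\Gamma(y)=E[G(Z)|Y=y]$. The derivative of $\Gamma$ in a unit direction $v$ is $-\Cov(G(Z),\partial_v\Phi\,|\,Y=y)$. The spectral gap and $\|\Phi_{zy}\|\le C\tau$ give $\Var(\partial_v\Phi|Y=y)\le C\tau^2$. Hence $\|\nabla\Gamma(y)\|^2\le C\tau^2\Var(G(Z)|Y=y)$. The vector $Y$ is a $2$-Lipschitz image of $(\xi,\eta)$ and so satisfies a Poincar\'e inequality with constant $4C_P$. Thus $\Var\Gamma(Y)\le C\tau^2\Var G(Z)$.
\end{proof}

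\begin{proof}[Proof of Lemma~\ref{upper}]
It suffices to bound the dependence between finite-dimensional subspaces of $\ran P_0$ and $\ran Q_n$. Restrict their vectors to the coordinates $|j|\le N$. As $N\to\infty$, the corresponding random variables converge in $L^2$, and the projections onto the restricted subspaces converge in Hilbert--Schmidt norm. By lower semicontinuity, it is enough to prove the bounds with $P_0$ and $Q_n$ replaced by projections $P$ and $Q$ that involve only these coordinates. In (ii) we take $m=0$, and then $\Pi^\perp P=0$. The bounds are trivial unless both norms are at most $1/2$ in (i) and (iii), and unless $\|\Pi Q\|<1$ in (ii).

Let $\xi=(e_j:-N\le j\le m)$ and $\eta=(e_j:m<j\le N)$. Since $\|\Pi_mQ\|<1$, there is a matrix $K$ with $\Pi_my=K^\top\Pi_m^\perp y$ for all $y\in\ran Q$. We let $K^\top$ vanish on the orthogonal complement of $\Pi_m^\perp\ran Q$. The nonzero singular values of $K$ are then $\sigma_i(1-\sigma_i^2)^{-1/2}$, where the $\sigma_i$ are those of $\Pi_mQ$. For $y\in\ran Q$,
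\[
e(y)=\langle\Pi_m^\perp y,\eta+K\xi\rangle.
\]
In the same way, every $e(x)$ with $x\in\ran P$ is a function of $Y=\xi+K_1\eta$, where $K_1$ is built from $\Pi_m^\perp P$. Moreover, $\eta+K\xi=(I-KK_1)(\eta+K_2Y)$ with $K_2=(I-KK_1)^{-1}K$. So Lemma~\ref{finite} applies.

In (i) and (iii) we have $\|KK_1\|\le1/3$. In either norm, $K_1$ is then at most twice as large as $\Pi_m^\perp P$, and $K_2$ is at most twice as large as $\Pi_mQ$. In (ii) we have $K_1=0$. With $\sigma=\|\Pi Q\|$ we obtain $\rho^2\le\kappa\sigma^2/(1-\sigma^2+\kappa\sigma^2)\le\kappa\sigma^2$, since $\kappa\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minphase}]
Since $P_0=\Pi$, the upper bounds follow from Lemma~\ref{upper} with $m=0$.

\emph{Lower bound for $\alpha(n)$.} Let $\psi$ be the logarithm of the characteristic function of $e_0$ near zero. Choose $0<\theta\le1/2$ such that $\psi$ is defined and $|\psi''+1|\le1/2$ on $[-2\theta,2\theta]$. Take a unit vector $y\in\ran Q_n$ with $\Pi y\ne0$, and put $x=\Pi y/\|\Pi y\|$. Then $F=e^{\imag\theta e(x)}$ is a function of the past and $G=e^{\imag\theta e(y)}$ is a function of the future. We have $EFG=EF\,EG\,e^{\Delta}$, where
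\[
\Delta=\sum_j\{\psi(\theta x_j+\theta y_j)-\psi(\theta x_j)-\psi(\theta y_j)\}
=\theta^2\sum_jx_jy_j\int_0^1\!\!\int_0^1\psi''(\theta sx_j+\theta ty_j)\,ds\,dt.
\]
All products $x_jy_j$ are nonnegative, and their sum is $\|\Pi y\|$. Hence $\theta^2\|\Pi y\|/2\le|\Delta|\le3/8$. Also $|EF\,EG|\ge e^{-3\theta^2/2}$. It follows that
\[
16\alpha(n)\ge|EFG-EF\,EG|\ge c\|\Pi y\|,
\]
and the supremum of $\|\Pi y\|$ over $y$ is $r(n)$.

\emph{Lower bound for $\beta(n)$.} Let $y_1,\dots,y_k\in\ran Q_n$ be orthonormal, and put $S=\sum_i\|\Pi y_i\|^2$. Every value in $(0,s(n)^2)$ occurs as such an $S$. Indeed, $S$ is a continuous function on the connected set of $k$-dimensional subspaces of $\ran Q_n$. Its infimum is zero because $\|\Pi\check\ve_t\|\to0$ as $t\to\infty$, and its supremum tends to $s(n)^2$ as $k\to\infty$.

Let $0<S\le1$ and consider the statistic $T=S^{-1/2}\sum_ie(\Pi y_i)e(y_i)$. Under the joint law it equals $W+D$, and under the product law it is distributed as $W+D'$. Here $e'$ is an independent copy of the noise and
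\[
W=\frac{\sum_ie(\Pi y_i)e(\Pi^\perp y_i)}{\sqrt S},\qquad
D=\frac{\sum_ie(\Pi y_i)^2}{\sqrt S},\qquad
D'=\frac{\sum_ie(\Pi y_i)e'(\Pi y_i)}{\sqrt S}.
\]
We have $E[D'|e]=0$, $EW^2\le E(W+D')^2=1$ and $ED'^2=S^{-1}\sum_{i,l}\langle\Pi y_i,\Pi y_l\rangle^2\le S$. Taylor's formula gives
\[
|E\tanh(W+D')-E\tanh W|\le S.
\]
On the other hand, $D/\sqrt S$ has mean one and is a convex combination of variables from the uniformly integrable family of Lemma~\ref{ui}. So $\PP(D\ge\sqrt S/2)\ge2c_0$, where $c_0>0$ depends only on the law of $e_0$. With probability at least $c_0$ we have in addition $|W|\le c_0^{-1/2}$. Since $D\ge0$ and $\tanh$ is increasing,
\[
E\tanh(W+D)-E\tanh W\ge c_1\sqrt S
\]
for some $c_1\in(0,1]$. Therefore $2\beta(n)\ge c_1\sqrt S-S$. Let $\sqrt S$ increase to $\min\{c_1/2,s(n)\}$ to obtain (\ref{lower}).
\end{proof}

Non-Gaussianity enters the remaining proofs only through the following form of Stein's characterization of the normal law.

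\begin{lemma}\label{stein}
If $e_0$ is not Gaussian, then there is a real function $g$ with $g$, $g'$ and $g''$ bounded such that
\[
Eg(e_0)=0,\qquad Eg'(e_0)=0,\qquad Ee_0g(e_0)=1.
\]
\end{lemma}

\begin{proof}
Consider the linear span of the functions $\cos\theta x$ and $\sin\theta x$, $\theta\in\mathbb R$. Suppose that $Eg'(e_0)=0$ implies $Ee_0g(e_0)=0$ on this span. Then $Ee_0g(e_0)=aEg'(e_0)$ for some real $a$. The characteristic function $\phi$ of $e_0$ then solves $\phi'(\theta)=-a\theta\phi(\theta)$, so $e_0$ is Gaussian. Hence some $g$ satisfies the last two conditions. Subtracting a constant gives the first.
\end{proof}

In the next two proofs we fix this $g$ and use the notation
\[
P=P_0,\qquad p_{tj}=\langle P\delta_t,\delta_j\rangle,\qquad
e_t^-=e(P\delta_t),\qquad \zeta_t=e_t-e_t^-,\qquad d_t=E\zeta_t^2=1-p_{tt}.
\]
The variable $e_t^-$ is a function of $(X_s:s\le0)$. If $\log f$ is integrable, then
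\begin{equation}\label{dt}
d_t=\sum_{k>-t}u_k^2\downarrow0\quad\text{as }t\to-\infty,\qquad
\sum_{j\ne t}p_{tj}^2=p_{tt}-p_{tt}^2\le d_t.
\end{equation}
Four moments give $\|e(x)\|_4\le C\|x\|$. We shall also reverse time by $t\mapsto1-t$. This preserves the mixing coefficients, exchanges $P_0$ with $Q_1$, and exchanges $\Pi$ with $\Pi^\perp$.

\begin{proof}[Proof of Theorem~\ref{beta}]
By (\ref{innov}),
\[
\|\Pi_m^\perp P_0\|_{\HS}^2=\sum_{k>m}(k-m)u_{-k}^2,\qquad
\|\Pi_mQ_{2m}\|_{\HS}^2=\|\Pi Q_m\|_{\HS}^2=\sum_{k\ge m}(k-m+1)\check u_k^2.
\]
Under (\ref{critb}) these sums are finite by Lemma~\ref{oper}(ii). Lemma~\ref{upper}(i) then gives the stated bound, and with it absolute regularity.

Conversely, let $\X$ be absolutely regular. Then $\log f$ is integrable by Lemma~\ref{ui}. Fix $n$ with $\beta(n)<1$ and write $Q=Q_n$. No sequence of statistics can then tend to $1$ in probability under the joint law and to $0$ under the product law. We use this twice.

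\emph{Step 1: $s(n)<\infty$.} Otherwise there are finite orthonormal systems $(x_i)$ in $\ran P$ and $(y_l)$ in $\ran Q$ for which $S=\sum_{i,l}\langle x_i,y_l\rangle^2$ is arbitrarily large. Put
\[
T=\sum_{i,l}\langle x_i,y_l\rangle e(x_i)e(y_l).
\]
Under the product law $T$ has mean zero and variance $S$. Under the joint law it is a quadratic form in the noise, with trace $S$ and squared Hilbert--Schmidt norm $S$. So it has mean $S$ and variance at most $CS$. The statistics $T/S$ give a contradiction.

\emph{Step 2: $\sum_{t\le0}d_t<\infty$.} Suppose not. In this step, sums over $s$ and $t$ run over $[-N,0]$, and $S=\sum_td_t\to\infty$ as $N\to\infty$. Put $q_{tj}=\langle Q\delta_t,\delta_j\rangle$ and $e_t^+=e(Q\delta_t)$. By Step 1 and Lemma~\ref{oper}(i),
\begin{equation}\label{close}
\sum_tE(e_t^+-\zeta_t)^2\le\|I-P-Q\|_{\HS}^2<\infty.
\end{equation}
Consequently $\sum_tq_{tt}=S+O(\sqrt S)$, and $q_{tt}\to0$ as $t\to-\infty$. Consider
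\[
T=\sum_tg(e_t^-)\,e_t^+.
\]
Under the product law,
\[
ET^2=E\Bigl\|\sum_tg(e_t^-)Q\delta_t\Bigr\|^2
\le2Eg(e_0)^2\sum_tq_{tt}+2\sum_tE\{g(e_t^-)-g(e_t)\}^2=O(S).
\]
Under the joint law, Taylor's formula gives
\begin{equation}\label{three}
T=\sum_tg(e_t)e_t^+-\sum_tg'(e_t)\zeta_te_t^++O\Bigl(\sum_t\zeta_t^2|e_t^+|\Bigr).
\end{equation}
The remainder has $L^1$ norm at most $C\sum_td_t\sqrt{q_{tt}}=o(S)$. The first sum equals $\sum_t\sum_{j\in\Z}q_{tj}g(e_t)e_j$. Its mean is $\sum_tq_{tt}$ and its variance is at most $C\sum_t\sum_jq_{tj}^2=O(S)$. So it equals $S+o_P(S)$.

By (\ref{close}), the second sum in (\ref{three}) differs from $T'=\sum_tg'(e_t)\zeta_t^2$ by $O(\sqrt S)$ in $L^1$. To bound $ET'^2$, fix $s\ne t$. The coefficient of $e_t$ is $d_t$ in $\zeta_t$ and $-p_{st}$ in $\zeta_s$. If these two terms are deleted, the expectation of $g'(e_t)g'(e_s)\zeta_t^2\zeta_s^2$ becomes zero, because $Eg'(e_t)=0$. H\"older's inequality therefore gives
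\[
|Eg'(e_t)g'(e_s)\zeta_t^2\zeta_s^2|\le C(d_t^{3/2}d_s+d_t|p_{st}|d_s^{1/2}).
\]
By (\ref{dt}), $\sum_{s\ne t}|p_{st}|d_s^{1/2}\le(d_tS)^{1/2}$ and $\sum_td_t^{3/2}=o(S)$. Hence
\[
ET'^2\le C\sum_td_t^2+C(S+\sqrt S)\sum_td_t^{3/2}=o(S^2).
\]
Thus $T/S$ tends to $1$ under the joint law and to $0$ under the product law, a contradiction.

Step 2 says that $\Pi(I-P)$ is Hilbert--Schmidt. By Step 1 and Lemma~\ref{oper}(i), so is $\Pi Q_1$. By time reversal, so is $\Pi^\perp P_0$. Lemma~\ref{oper}(ii) now gives (\ref{critb}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alpha}]
Under (\ref{crita}), $\Pi^\perp P_0$ and $\Pi Q_1$ are compact by Lemma~\ref{oper}(ii). Hence $\|\Pi_m^\perp P_0\|\to0$ and $\|\Pi_mQ_{2m}\|=\|\Pi Q_m\|\to0$. Part (ii) or (iii) of Lemma~\ref{upper} gives $\rho(n)\to0$.

Conversely, let $\X$ be strongly mixing, so that $\log f$ is integrable. For a finitely supported $w\in\ran\Pi_{-m}$ put
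\[
F=\sum_tw_tg(e_t^-).
\]
This is a function of the past. We show that it has bounded variance and nearly the same covariances with the noise as $e(w)$.

\emph{Step 1: $\Var F\le C\|w\|^2$.} Regard $F$ as a function of the noise. Its gradient is $P$ applied to the vector $(w_tg'(e_t^-))_t$, so $\|\nabla F\|\le C\|w\|$. Further,
\[
|\partial_j^2F|\le M_j:=C\sum_t|w_t|p_{tj}^2.
\]
The matrix $(p_{tj}^2)$ has row and column sums at most one, so $\sum_jM_j^2\le C\|w\|^2$. Let a superscript $(j)$ indicate that $e_j$ is replaced by an independent copy $e_j'$. Then
\[
F=\{F^{(j)}-e_j'(\partial_jF)^{(j)}\}+e_j(\partial_jF)^{(j)}+O(M_j(e_j-e_j')^2),
\]
and the term in braces does not involve $e_j$. It follows that
\[
E\Var(F\,|\,e_i:i\ne j)\le2E(\partial_jF)^2+CM_j^2.
\]
Sum over $j$ and apply the Efron--Stein inequality.

\emph{Step 2: covariances.} Let $c_{tj}=Ee_jg(e_t^-)$. Expanding $g$ around $e_t^--p_{tj}e_j$, which is independent of $e_j$, gives
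\[
c_{tj}=p_{tj}Eg'(e_t^-)+O(p_{tj}^2).
\]
By Lemma~\ref{stein}, $Eg'(e_t^-)=O(\sqrt{d_t})$ and $c_{tt}=1+O(\sqrt{d_t})$. So for $t\le-m$ and $j\in\Z$,
\[
c_{tj}-1_{\{j=t\}}=p_{tj}Eg'(e_t^-)+O(\sqrt{d_t})1_{\{j=t\}}+O(p_{tj}^2)1_{\{j\ne t\}}.
\]
Each of the three matrices on the right has operator norm $O(\sqrt{d_{-m}})$. The first is a diagonal matrix times $P$, and the second is diagonal. The third has absolute row sums $O(d_{-m})$ by (\ref{dt}) and bounded absolute column sums, so Schur's test applies. Thus for all $y\in\ell^2(\Z)$,
\[
|\Cov(F,e(y))-\langle w,y\rangle|\le C\sqrt{d_{-m}}\,\|w\|\|y\|.
\]

Take $y\in\ran Q_n$ and combine the two steps with (\ref{cov}). By stationarity,
\[
\|\Pi Q_{m+n}\|=\|\Pi_{-m}Q_n\|\le C\sqrt{d_{-m}}+C\omega(\alpha(n)),
\]
which tends to zero as $m,n\to\infty$. Hence $\Pi Q_1$ is compact. By time reversal, so is $\Pi^\perp P_0$. Lemma~\ref{oper}(ii) now gives (\ref{crita}).
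\end{proof}

\begin{proof}[Proof of Corollary~\ref{comp}]
Adding an independent variable does not increase Fisher information, and Poincar\'e constants are subadditive under convolution. So $\ve_0$ inherits each of (A1) and (A2) from $e_0$. By Theorem~\ref{minphase}, the companion process has the mixing property in question exactly when $(\mathrm G_\beta)$, respectively $(\mathrm G_\alpha)$, holds. The sequence $(\ve_t)$ is a linear process with filter $U$ and constant spectral density, and it is causal if $\X$ is. By Theorems~\ref{beta} and~\ref{alpha}, it has the property exactly when $U\in H^{1/2}$, respectively $U\in\VMO$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bounded}]
Let $\mathcal V$ be $H^{1/2}$ or $\VMO$. This space is stable under harmonic conjugation and under composition with Lipschitz maps, and $\mathcal V\cap L^\infty$ is an algebra. Since $\arg h$ is the conjugate function of $\log|B|$, the condition $\log|B|\in\mathcal V$ implies that $h$ and $1/h$ belong to $\mathcal V\cap L^\infty$.

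If $B\in\mathcal V$, then $\log|B|\in\mathcal V$, and so $U=B/h\in\mathcal V$. Conversely, let $f=|q|^2e^\varphi$ with $\varphi\in\mathcal V$, and let $U\in\mathcal V$. By the John--Nirenberg inequality $e^\varphi$ is integrable, and hence so is $|q|^{-2}=e^\varphi/f$. This forces $q$ to be constant. Thus $\log|B|\in\mathcal V$ and $B=Uh\in\mathcal V$, which proves (i) and (ii).

The map $x\mapsto\sum_{i\ge0}x_iX_{n+i}$ is an isomorphism from $\ell^2$ onto $\ran Q_n$, with norm and inverse norm controlled by the bounds for $f$. Its composition with $\Pi$ has the matrix $(b_{n+i+j})_{i,j\ge0}$. So (iii) follows from Theorem~\ref{minphase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Assumption (A1) holds if and only if $(Eg'(e_0))^2/Eg(e_0)^2$ is bounded over compactly supported $C^1$ functions $g$ with $Eg(e_0)^2>0$; see Huber (1981), Section 4.4. Put $c_k=2^{-k-1}$ for $k\ge1$. After smoothing, scaling and centering, we find functions $g_k$ with two bounded derivatives such that
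\[
Eg_k(e_0)=0,\qquad Eg_k'(e_0)=1,\qquad \|g_k(e_0)\|_2\le c_k/k.
\]
Choose multiples $N_k$ of $4$ with $N_k^{-1/2}(1+\|g_k'\|_\infty+\|g_k''\|_\infty)\le c_k/k$, and define
\[
a_j=\sum_{k\ge1}\frac{c_k}{N_k}1_{\{j\le N_k\}},\qquad j\ge1.
\]
Then $\sum_ja_j=1/2$, and $(\sum_jja_j^2)^{1/2}\le\sum_kc_k$ by the triangle inequality. Also $2/3\le|B|\le2$. For $t\ge1$ put
\[
Z_t=X_t-\sum_{j<t}a_jX_{t-j}=e_t+R_t,\qquad R_t=\sum_{i\ge0}a_{t+i}X_{-i}.
\]
The $Z_t$ are functions of $(X_s:s\ge1)$, and the $R_t$ are independent of $(e_s:s\ge1)$. Since $(a_j)$ is nonincreasing, $a_t\le1/(2t)$, and so $ER_t^2\le4\sum_{j\ge t}a_j^2\le1/t$. With sums over $N_k/4<t\le N_k/2$, let
\[
G_k=N_k^{-1/2}\sum_tg_k(Z_t),\qquad \Lambda_k=N_k^{-1/2}\sum_tR_t.
\]
We have $|g_k(Z_t)-R_t-g_k(e_t)-(g_k'(e_t)-1)R_t|\le\|g_k''\|_\infty R_t^2$. The variables $g_k(e_t)$ are orthogonal, and so are the variables $(g_k'(e_t)-1)R_t$. As $\sum_tER_t^2\le1$, this gives $E|G_k-\Lambda_k|\le2c_k/k$.

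Write $\Lambda_k=\sum_{i\ge0}\ell_iX_{-i}$. Then $0\le\ell_i\le N_k^{-1/2}$ for all $i$, and $\ell_i\ge c_kN_k^{-1/2}/4$ for $i\le N_k/2$. Hence $\sigma_k=\|\Lambda_k\|_2\ge c_k/9$. For fixed $n$, deleting the terms with $i<n$ changes $\Lambda_k$ by $o(c_k)$ in $L^2$. So $\Lambda_k/\sigma_k$ is within $o_P(1)$ of a function of $(X_s:s\le-n)$, and also within $o_P(1)$ of a function of $(X_s:s\ge1)$. Therefore
\[
4\alpha(n+1)\ge\liminf_{k\to\infty}\Var\tanh(\Lambda_k/\sigma_k).
\]
The right-hand side does not depend on $n$. It is positive, since by Lemma~\ref{ui} every limit law of $\Lambda_k/\sigma_k$ has variance one.

(ii) Changing the sign of the noise if necessary, we may assume that the hypothesis holds for $\PP(e_0>x)$. Let $\mathcal A$ be the open ball of radius $1/2$ in $\ell^1$. By lower semicontinuity, the set $\mathcal A_n$ of those $a\in\mathcal A$ for which (\ref{ar}) has $\alpha(n)>1/20$ is open. By Baire's theorem it suffices to show that each $\mathcal A_n$ is dense.

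Fix a finitely supported $a\in\mathcal A$ and $0<c<1/2-\|a\|_1$. Put
\[
A(z)=1-\sum_ja_jz^j,\qquad D(z)=\frac cM\sum_{i=0}^{M-1}z^i.
\]
Let $L$ be the lag operator and consider the process $\{A(L)-L^ND(L)\}X_t=e_t$. Its autoregressive coefficients are at distance $c$ from $a$. We show that they lie in $\mathcal A_n$ for suitable $M$ and $N$. We have
\[
A(L)X_t=e_t+R_t^{(N)},\qquad R_t^{(N)}=D(L)X_{t-N}=\sum_{l\ge1}(D/A)^l(L)e_{t-lN}.
\]
As $N\to\infty$, the finite-dimensional laws of $(e_t,R_t^{(N)})$ converge to those of $(e_t,R_t)$. Here $R_t=\sum_{l\ge1}(D/A)^l(L)e_t^{(l)}$, and the $e^{(l)}$ are independent copies of the noise. Put $R=(R_t)_{0\le t<M}$ and $Z=(e_t+R_t)_{0\le t<M}$.

Take $k$ blocks of $M$ consecutive times $t>\deg A$. In these blocks the $A(L)X_t$ are functions of $(X_s:s\ge0)$, and for large $N$ the $R_t^{(N)}$ are functions of $(X_s:s\le-n)$. Let $N\to\infty$ and then move the blocks apart. By lower semicontinuity,
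\[
\liminf_{N\to\infty}\alpha(n)\ge\alpha\bigl((R^1,\dots,R^k),(Z^1,\dots,Z^k)\bigr),
\]
where the $(R^i,Z^i)$ are independent copies of $(R,Z)$. By the central limit theorem and the formula for Gaussian quadrant probabilities, the supremum of the right-hand side over $k$ is at least $(2\pi)^{-1}\arcsin\rho(R,Z)$. This exceeds $1/12$ if $\rho(R,Z)>1/2$.

It remains to exclude that $\rho(R,Z)\le1/2$ for all $M$. Suppose that this holds. Put $T=\sum_{t<M}\tanh Z_t$ and $F=e^{\lambda T}$ with $0\le\lambda\le1$. Given $R$, the variable $F$ is a product of $M$ independent factors, each with squared coefficient of variation at most $C\lambda^2$. Hence
\[
\Var F\le\tfrac43E\Var(F|R)\le C_1\lambda^2M\,EF^2
\]
for some $C_1\ge1$. For $\mu(\lambda)=Ee^{\lambda(T-ET)}$ this reads $(1-C_1\lambda^2M)\mu(2\lambda)\le\mu(\lambda)^2$. Iterating as in Aida and Stroock (1994), we get
\[
\mu((C_1M)^{-1/2})\le\prod_{i\ge0}(1-4^{-i-1})^{-2^i}<\infty.
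\]
So for every $\nu>0$,
\begin{equation}\label{conc}
\PP(T-ET\ge\nu M)\le C\exp(-\nu\sqrt{M/C_1}).
\end{equation}

On the other hand, $\|R_t\|_2=O(M^{-1/2})$, so $ET/M\to E\tanh e_0$. For $0\le t<M$, the coefficient of $e_0^{(1)}$ in $R_t$ is $c/M$ times the $t$th partial sum of the coefficients of $1/A$. These partial sums tend to $1/A(1)>2/3$, so they exceed $1/2$ from some fixed $t_0$ on. Let $R_t^\circ$ be $R_t$ with the term in $e_0^{(1)}$ deleted. On the event $\{e_0^{(1)}>2M/c\}$,
\[
T\ge\sum_{t_0\le t<M}\tanh(e_t+1+R_t^\circ)-t_0.
\]
The right-hand side is independent of this event and equals $M\{E\tanh(e_0+1)+o_P(1)\}$. Take $2\nu=E\tanh(e_0+1)-E\tanh e_0>0$. For large $M$, the left-hand side of (\ref{conc}) is then at least $\PP(e_0>2M/c)/2$. This contradicts the hypothesis on the tail.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

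Aida, S. and Stroock, D. (1994). Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.} \textbf{1} 75--86.

Andrews, D. W. K. (1984). Non-strong mixing autoregressive processes. \emph{J. Appl. Probab.} \textbf{21} 930--934.

Bickel, P. J. and Lindner, M. (2012). Approximating the inverse of banded matrices by banded matrices with applications to probability and statistics. \emph{Theory Probab. Appl.} \textbf{56} 1--20.

Bradley, R. C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} \textbf{2} 107--144.

Chanda, K. C. (1974). Strong mixing properties of linear stochastic processes. \emph{J. Appl. Probab.} \textbf{11} 401--408.

Davidson, J. (1994). \emph{Stochastic Limit Theory}. Oxford Univ. Press, Oxford.

Doukhan, P. (1994). \emph{Mixing: Properties and Examples}. Springer, New York.

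Gorodetskii, V. V. (1977). On the strong mixing property for linear sequences. \emph{Theory Probab. Appl.} \textbf{22} 411--413.

Helson, H. and Sarason, D. (1967). Past and future. \emph{Math. Scand.} \textbf{21} 5--16.

Huber, P. J. (1981). \emph{Robust Statistics}. Wiley, New York.

Ibragimov, I. A. and Rozanov, Yu. A. (1978). \emph{Gaussian Random Processes}. Springer, New York.

Ibragimov, I. A. and Solev, V. N. (1969). A condition for regularity of a Gaussian stationary process. \emph{Soviet Math. Dokl.} \textbf{10} 371--375.

Klartag, B. and Ordentlich, O. (2024). The strong data processing inequality under the heat flow. arXiv:2406.03427.

Kolmogorov, A. N. and Rozanov, Yu. A. (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab. Appl.} \textbf{5} 204--208.

Kreiss, J.-P., Paparoditis, E. and Politis, D. N. (2011). On the range of validity of the autoregressive sieve bootstrap. \emph{Ann. Statist.} \textbf{39} 2103--2130.

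Ledoux, M. (2001). Logarithmic Sobolev inequalities for unbounded spin systems revisited. In \emph{S\'eminaire de Probabilit\'es XXXV}. \emph{Lecture Notes in Math.} \textbf{1755} 167--194. Springer, Berlin.

Peller, V. V. (2003). \emph{Hankel Operators and Their Applications}. Springer, New York.

Pham, T. D. and Tran, L. T. (1985). Some mixing properties of time series models. \emph{Stochastic Process. Appl.} \textbf{19} 297--303.

Sarason, D. (1972). An addendum to ``Past and future.'' \emph{Math. Scand.} \textbf{30} 62--64.

Shepp, L. A. (1965). Distinguishing a sequence of random variables from a translate of itself. \emph{Ann. Math. Statist.} \textbf{36} 1107--1112.

Withers, C. S. (1981). Conditions for linear processes to be strong-mixing. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} 477--480.

\endgroup
\end{document}
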